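\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{SelaTh}{Sela's Theorem}
\newtheorem*{LiftTh}{Lifting Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\gp#1{\left\langle#1\right\rangle}
\def\F{\mathbb F}

\begin{document}
\title{On finitely generated subgroups of equationally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called equationally compact if every finitely solvable system of
equations over it is solvable. Compact groups have this property, and their
finitely generated subgroups are residually finite. We show that an
equationally compact group can contain an infinite finitely generated simple
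group, and even a Tarski Monster, as a pure subgroup. Thus Mycielski's problem
on retracts of compact algebras has a negative answer for groups even in its
local form. The proof uses the Baire Category Theorem for a refined topology on
the space of marked groups. We also show that every torsion-free hyperbolic
group is pure in an equationally compact group, and embed a non-trivial perfect
locally finite $p$-group in an equationally compact group.
\end{abstract}

\section{Introduction}

In this paper, compact groups are Hausdorff, and homomorphisms are not assumed
to be continuous. A \emph{system over a group $G$} is a set of equations $w=1$,
where $w\in G*F(X)$ and the set of unknowns $X$ may have any cardinality. If $G$
is compact, the Tychonoff theorem shows that a system is solvable in $G$ as soon
as all its finite subsystems are. Following Mycielski \cite{Myc}, an abstract
group (or any other algebra) with this property is called \emph{equationally
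compact}.

Equational compactness passes to retracts, and Mycielski asked in 1964 whether
every equationally compact algebra is a retract of a compact one. By the
theorems of Peter--Weyl and Mal'cev, a finitely generated group embeds in a
compact group if and only if it is residually finite. So for groups it is
natural to supplement Mycielski's question with a much weaker local version.

\begin{prob}\label{prob}
Let $E$ be an equationally compact group.
\begin{enumerate}
\item[\rm(a)] Is $E$ a retract of a compact group?
\item[\rm(b)] Are the finitely generated subgroups of $E$ residually finite? Are
at least the simple ones finite?
\end{enumerate}
\end{prob}

Mycielski's question has been studied in many classes of algebras. The answer is
positive for abelian groups and modules \cite{War}, Boolean algebras
\cite{Weg}, and commutative Noetherian rings (see \cite{Hal}). Taylor found the
first counterexample \cite{Tay69}, and later one among semigroups \cite{Tay72}.
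Kleiner \cite{Kle} constructed a counterexample among commutative rings. We know
of no published answer to either part of Problem \ref{prob}. Note that part (b)
cannot be refuted by matrix groups over commutative rings, by nilpotent groups,
or by locally finite groups, since all of these are locally residually finite.

A subgroup $G\le E$ is \emph{pure} if every finite system over $G$ that is
solvable in $E$ is solvable in $G$. We call a group \emph{equationally
precompact} if it is a pure subgroup of an equationally compact group. By a
\emph{torsion-free Tarski Monster} we mean a $2$-generated non-abelian simple
group whose proper non-trivial subgroups are all infinite cyclic. Our main result
answers all the questions in Problem \ref{prob} in the negative.

\begin{thm}\label{main}
Every non-cyclic torsion-free hyperbolic group has $2^{\aleph_0}$ pairwise
non-isomorphic quotients which are equationally precompact torsion-free Tarski
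Monsters. In particular, an equationally compact group can contain an infinite
finitely generated simple group.
\end{thm}

The proof has two steps. In the first one, we combine a criterion of Taylor
\cite{Tay71} with a deep theorem of Sela \cite{Sel13} on Diophantine sets.

\begin{thm}\label{hyp}
Every torsion-free hyperbolic group is equationally precompact.
\end{thm}

In the second step we pass to limits of hyperbolic groups by a category
argument. Generic limits of hyperbolic groups were first studied by Champetier
\cite{Ch}. Klyachko, Olshanskii, and Osin \cite{KOO} obtained Tarski Monsters
with an additional property (topologizability) by intersecting two dense
$G_\delta$ sets of marked groups. In our situation certain systems have to remain
\emph{unsolvable} in the limit, and this is not an open condition in the usual
topology. We therefore use a finer Polish topology, in which equationally
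precompact groups do form a $G_\delta$ set. The density of Tarski Monsters in
this topology is derived from a lifting theorem in the preprint of Coulon,
Fournier-Facio, and Ho \cite{CFH}.

A torsion-free hyperbolic group that is not residually finite was constructed in
the recent preprint \cite{OAI}. Together with Theorem \ref{hyp}, it shows that
the two kinds of compactness can be told apart by a single sentence. We do not
use \cite{OAI} anywhere else.

\begin{cor}\label{quasi}
There is a quasi-identity that holds in all compact groups and fails in some
equationally compact group.
\end{cor}

Finally, we give an example of a different nature. Its construction is elementary
and does not depend on \cite{CFH,OAI,Sel13}.

\begin{thm}\label{pgr}
For every prime $p$, some equationally compact group contains a non-trivial
perfect locally finite $p$-group $P$. All homomorphisms from $P$ to compact
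groups are trivial.
\end{thm}

\section{Equationally precompact groups}

A \emph{Diophantine relation} over a group $G$ is a formula $\varphi(x,y)$ of the
form
$$
\exists z_1\ldots\exists z_m\quad w_1=1\;\&\;\ldots\;\&\;w_s=1,
$$
where $w_1,\ldots,w_s\in G*F(x,y,z_1,\ldots,z_m)$. We say that $\varphi$ is
\emph{loopless} in $G$ if $\varphi(g,g)$ fails in $G$ for all $g\in G$. A
\emph{$\varphi$-chain} is a sequence $g_1,g_2,\ldots$ such that
$\varphi(g_i,g_j)$ holds whenever $i<j$. The existence of a loop is equivalent to
the solvability of a finite system, and so is the existence of a $\varphi$-chain
of a given finite length $n$. We denote these systems by $L(\varphi)$ and
$C_n(\varphi)$.

The following criterion is essentially due to Taylor \cite{Tay71}. We include a
proof for the reader's convenience.

\begin{lem}\label{crit}
A countable group $G$ is equationally precompact if and only if, for every
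Diophantine relation $\varphi$ that is loopless in $G$, the lengths of
$\varphi$-chains in $G$ are bounded.
\end{lem}

\begin{proof}
Let $G$ be pure in an equationally compact group $E$, and suppose that $G$
contains arbitrarily long $\varphi$-chains. The system describing a
$\varphi$-chain indexed by the cardinal $|E|^+$ is finitely solvable, hence
solvable in $E$. Two terms of this chain coincide. Thus $L(\varphi)$ is solvable
in $E$, and therefore in $G$.

Let us prove the converse. By a \emph{pure extension} we mean a group $B$ with a
homomorphism $G\to B$ such that every finite system over $G$ solvable in $B$ is
solvable in $G$. Considering equations without unknowns, we see that the
homomorphism is injective. Call a pure extension $B$ \emph{reduced} if $B/N$ is
not a pure extension for any non-trivial $N\lhd B$. We need three observations.

\smallskip
(i) \emph{Every pure extension $B$ has a reduced quotient.} If a finite system is
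solvable modulo the union of a chain of normal subgroups, then it is solvable
modulo one of them. So Zorn's lemma applies.

\smallskip
(ii) \emph{The union $B$ of a chain of reduced extensions $B_\alpha$ is reduced.}
Clearly $B$ is a pure extension. If $B/N$ is a pure extension, then so is its
subgroup $B_\alpha/(N\cap B_\alpha)$. Hence $N\cap B_\alpha=\{1\}$ for all
$\alpha$.

\smallskip
(iii) \emph{A reduced extension $B$ has cardinality at most $2^{\aleph_0}$.} Let
$b\ne b'$ be elements of $B$. Some finite system $w_1(\bar z)=\ldots=w_s(\bar
z)=1$ over $G$ is unsolvable in $G$ but solvable in $B$ modulo the normal closure
of $b^{-1}b'$. Therefore the pair $(b,b')$ satisfies in $B$ a Diophantine
relation of the form
$$
\exists \bar z\;\exists \bar t\quad
\bigwedge_{i=1}^s\;
w_i(\bar z)=\prod_{j=1}^{m_i}t_{ij}^{-1}(x^{-1}y)^{\varepsilon_{ij}}t_{ij},
\qquad \varepsilon_{ij}=\pm1 .
$$
This relation is loopless in $G$. Now order $B$ linearly and colour each pair
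$b<b'$ by such a relation. There are countably many colours. If
$|B|>2^{\aleph_0}$, the Erd\H os--Rado theorem gives an infinite monochromatic
subset. Then, for some $\varphi$ loopless in $G$, all systems $C_n(\varphi)$ are
solvable in $B$ and hence in $G$. This contradicts our assumption.

\smallskip
It follows that there is a reduced extension $E$ which is not properly contained
in another one. Otherwise we could start with $G$ and use (ii) to build a
strictly increasing chain of reduced extensions of length $(2^{\aleph_0})^+$,
whose union would violate (iii).

Let $\Sigma$ be a finitely solvable system over $E$. It has a solution in a
suitable ultrapower $E^*$ of $E$, and $E^*$ is a pure extension of $G$. Let
$\pi\colon E^*\to E'$ be a reduced quotient. Since $\pi(E)$ is a pure extension
and $E$ is reduced, $\pi$ is injective on $E$. By the choice of $E$, we have
$\pi(E)=E'$. Thus $(\pi|_E)^{-1}\pi$ is a retraction $E^*\to E$, and it takes our
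solution to a solution in $E$. Hence $E$ is equationally compact.
\end{proof}

In model-theoretic terms, the next result says that Diophantine families are
equational. It is proved in \cite[Section 2]{Sel13}. That paper is written for
free groups and extends its arguments to torsion-free hyperbolic groups.

\begin{SelaTh}
Let $\varphi$ be a Diophantine relation over a non-cyclic torsion-free hyperbolic
group $\Gamma$. For $h\in\Gamma$, let $D(h)=\{g\in\Gamma\mid\varphi(g,h)\}$. There
exists $N\in\mathbb N$ such that $n\le N$ whenever
$$
D(h_1)\supsetneq D(h_1)\cap D(h_2)\supsetneq\ldots\supsetneq
D(h_1)\cap\ldots\cap D(h_n).
$$
\end{SelaTh}

\begin{proof}[Proof of Theorem \ref{hyp}]
A torsion-free cyclic group is a retract, and hence a pure subgroup, of a free
group of rank $2$. So we can assume that our group $\Gamma$ is not cyclic. Let
$\varphi$ be loopless in $\Gamma$ and let $g_1,\ldots,g_n$ be a $\varphi$-chain.
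Put $D_j=D(g_j)\cap\ldots\cap D(g_n)$. For $j<n$, we have $g_j\in
D_{j+1}\setminus D_j$. Thus $D_n\supsetneq\ldots\supsetneq D_1$, and $n\le N$. It
remains to apply Lemma \ref{crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quasi}]
By \cite{OAI}, there are a torsion-free hyperbolic group $\Gamma=\gp{\bar x\mid
r_1,\ldots,r_s}$ and a word $w$ which is non-trivial in $\Gamma$ but trivial in
all finite quotients of $\Gamma$. The quasi-identity
$$
\forall\bar x\quad r_1(\bar x)=\ldots=r_s(\bar x)=1\;\Longrightarrow\;w(\bar x)=1
$$
holds in all locally residually finite groups, and so in all compact groups. It
fails in every group containing $\Gamma$, and Theorem \ref{hyp} provides an
equationally compact one.
\end{proof}

\section{A finer topology on the space of marked groups}

Let $F_k$ be the free group on $x_1,\ldots,x_k$. A \emph{marked group} is a
quotient $F_k/N$, and we denote the set of all marked groups by $\mathcal G_k$.
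Elements of $F_k$ will be called words, and we use the same letters for their
images in marked groups. The usual topology on $\mathcal G_k$ is generated by the
conditions $w=1$ and $w\ne1$, where $w\in F_k$. It is compact and metrizable.

A finite system $\Sigma$ over $F_k$ can be read in every marked group. Let
$$
\mathcal S(\Sigma)=\{G\in\mathcal G_k\mid \Sigma\text{ is solvable in }G\}.
$$
This set is open in the usual topology, since a solution is a tuple of words
satisfying finitely many relations. For a word $z$, let $\mathcal R(z)$ be the
set of marked groups in which $z$ is \emph{rootless}, that is, not of the form
$y^n$ with $n\ge2$. The complement of $\mathcal R(z)$ is the union of the sets
$\mathcal S(y^n=z)$, so $\mathcal R(z)$ is closed.

We define the \emph{Diophantine topology} on $\mathcal G_k$ to be the one
generated by the sets $\mathcal S(\Sigma)$, their complements, and the sets
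$\mathcal R(z)$. Since systems without unknowns are allowed, it refines the usual
topology. From now on, all topological terms refer to the Diophantine topology.

\begin{prop}\label{Gd}
\begin{enumerate}
\item[\rm(a)] The space $\mathcal G_k$ is Polish.
\item[\rm(b)] Equationally precompact groups form a $G_\delta$ subset of
$\mathcal G_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Our topology is obtained from a Polish one by declaring countably many closed
sets to be open. Such a topology is Polish by \cite[Lemmas 13.2 and 13.3]{Kec}.

By Lemma \ref{crit}, the set of equationally precompact groups is
$$
\bigcap_\varphi\left(\mathcal S(L(\varphi))\cup\bigcup_{n=2}^\infty
\big(\mathcal G_k\setminus\mathcal S(C_n(\varphi))\big)\right),
$$
where $\varphi$ ranges over the countable set of Diophantine relations over
$F_k$. Each set in the large parentheses is open.
\end{proof}

Recall that a group is \emph{commutative transitive} if the centralizer of each
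non-trivial element is abelian. Let $\mathcal A$ be the set of non-abelian,
torsion-free, commutative transitive marked groups that satisfy the following
conditions for all words $u$ and $v$.
\begin{itemize}
\item[$\mathbf A_{u,v}$:] \emph{If $[u,v]=1$, then $u$ and $v$ are powers of the
same element.}
\item[$\mathbf B_{u}$:] \emph{If $u\ne1$, then $u$ is a power of a rootless
element.}
\end{itemize}
Further, let $\mathcal T_{u,v}$ be the set of marked groups in which $u$ and $v$
either commute or generate the whole group.

\begin{lem}\label{A}
\begin{enumerate}
\item[\rm(a)] The set $\mathcal A$ is $G_\delta$ and contains all non-cyclic
torsion-free hyperbolic groups in $\mathcal G_k$.
\item[\rm(b)] Each $\mathcal T_{u,v}$ is open.
\item[\rm(c)] Every group in $\mathcal A\cap\bigcap_{u,v}\mathcal T_{u,v}$ is a
torsion-free Tarski Monster.
\end{enumerate}
\end{lem}

\begin{proof}
Being non-abelian, torsion-free, and commutative transitive is a countable
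conjunction of conditions, each of which concerns the triviality of finitely many
words. Hence it defines a closed set. Condition $\mathbf A_{u,v}$ defines the
union of the set $\{[u,v]\ne1\}$ and the sets $\mathcal S(y^m=u,\,y^n=v)$, where
$m,n\in\mathbb Z$. Condition $\mathbf B_u$ defines the union of $\{u=1\}$ and the
sets $\{u=z^n\}\cap\mathcal R(z)$, where $z\in F_k$ and $n\in\mathbb Z$. These
unions are open, so $\mathcal A$ is a $G_\delta$ set. In a torsion-free
hyperbolic group, centralizers of non-trivial elements are infinite cyclic, which
gives the rest of (a).

The elements $u,v$ generate a marked group if and only if each of
$x_1,\ldots,x_k$ is equal in this group to some word in $u$ and $v$. This is an
open condition, and (b) follows.

Let $G$ be a group as in (c). It is generated by any two non-commuting elements,
so every proper subgroup $H$ is abelian. Suppose that $1\ne u\in H$, and write
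$u=z^n$ with $z$ rootless. Each $v\in H$ commutes with $z$ by commutative
transitivity. Hence $v$ and $z$ are powers of some $y$. As $z$ is rootless,
$z=y^{\pm1}$. Therefore $H\le\gp z$, and $H$ is infinite cyclic.

If such a subgroup $H$ were normal, its centralizer would have index at most $2$
in $G$. This centralizer is abelian, hence proper, hence cyclic. But a
torsion-free virtually cyclic group is cyclic, while $G$ is not abelian. Thus $G$
is simple.
\end{proof}

\section{Equationally precompact Tarski Monsters}

The statement below combines two results of Coulon, Fournier-Facio, and Ho
\cite{CFH}: their theorem on lifting homomorphisms from small cancellation
quotients, and the small cancellation step of their construction of Tarski
Monsters. The existence of quotients satisfying (a) and (b) goes back to
Olshanskii \cite{Ols93}.

\begin{LiftTh}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, $H\le\Gamma$ a
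non-cyclic subgroup, $B\subseteq\Gamma\setminus\{1\}$ a finite set, and $D$ a
finitely presented group. Then there is an epimorphism
$\pi\colon\Gamma\to\overline\Gamma$ onto a non-cyclic torsion-free hyperbolic
group with the following properties.
\begin{enumerate}
\item[\rm(a)] $\pi(H)=\overline\Gamma$.
\item[\rm(b)] For every $b\in B$, we have $\pi(b)\ne1$ and
$C_{\overline\Gamma}(\pi(b))=\pi(C_\Gamma(b))$.
\item[\rm(c)] Every homomorphism $D\to\overline\Gamma$ is of the form $\pi f$ for
some homomorphism $f\colon D\to\Gamma$.
\end{enumerate}
\end{LiftTh}

Part (c) lifts solutions of coefficient-free systems. To control the
coefficients, we work with groups that have few endomorphisms.

\begin{lem}\label{rigid}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group with Kazhdan's
property {\rm (T)}. There is a finite set $B_0\subseteq\Gamma\setminus\{1\}$ such
that every endomorphism of $\Gamma$ whose kernel misses $B_0$ is an automorphism.
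\end{lem}

\begin{proof}
Every isometric action of a Kazhdan group on a real tree has a fixed point
\cite{HV}. On the other hand, a finitely generated group with infinitely many
pairwise non-conjugate homomorphisms to a hyperbolic group acts on a real tree
without a fixed point. This is the Bestvina--Paulin construction, see \cite{Pau}.
Hence $\Gamma$ has finitely many endomorphisms up to conjugation, and they have
finitely many kernels. Let $B_0$ contain one non-trivial element from each
non-trivial kernel. An endomorphism whose kernel misses $B_0$ is then injective.
It is also surjective, since a freely indecomposable non-cyclic torsion-free
hyperbolic group is co-Hopfian \cite{Sel97}.
\end{proof}

Fix a non-cyclic torsion-free hyperbolic group $\Gamma_0\in\mathcal G_k$. Let
$\mathcal H\subseteq\mathcal G_k$ be the set of all non-cyclic torsion-free
hyperbolic quotients of $\Gamma_0$ with property (T), with the induced markings.
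There exist infinite torsion-free hyperbolic groups with property (T), for
example torsion-free uniform lattices in $Sp(2,1)$. Any two non-cyclic
torsion-free hyperbolic groups have a common quotient of the same kind
\cite{Ols93}. Hence $\mathcal H\ne\varnothing$. Its closure $\overline{\mathcal
H}$ is a Polish space consisting of quotients of $\Gamma_0$.

\begin{lem}\label{dense}
For all words $u$ and $v$, the set $\mathcal T_{u,v}\cap\mathcal H$ is dense in
$\overline{\mathcal H}$.
\end{lem}

\begin{proof}
It suffices to show that $\mathcal T_{u,v}\cap\mathcal H$ meets every basic
neighbourhood $\mathcal U$ of every $\Gamma\in\mathcal H$. Such a neighbourhood
is defined by finitely many conditions of three kinds, all of which hold in
$\Gamma$:
\begin{enumerate}
\item[(1)] certain finite systems are solvable;
\item[(2)] certain finite systems $\Sigma_1,\ldots,\Sigma_m$ are unsolvable;
\item[(3)] certain words $z_1,\ldots,z_l$ are rootless.
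\end{enumerate}
If $[u,v]=1$ in $\Gamma$, then $\Gamma\in\mathcal T_{u,v}$ and we are done.
Otherwise, let $X_i$ be the set of unknowns of $\Sigma_i$. Let $D_i$ be the
quotient of $\Gamma*F(X_i)$ by the relations $\Sigma_i$, and let
$\iota_i\colon\Gamma\to D_i$ be the natural map. We apply the Lifting Theorem to
$$
H=\gp{u,v},\qquad B=B_0\cup\{z_1,\ldots,z_l\},\qquad D=D_1*\ldots*D_m,
$$
where $B_0$ is given by Lemma \ref{rigid}. The resulting quotient
$\overline\Gamma$ belongs to $\mathcal T_{u,v}\cap\mathcal H$. Let us check that
$\overline\Gamma\in\mathcal U$.

Conditions (1) pass to all quotients. Since $z_j$ is rootless in $\Gamma$, we
have $C_\Gamma(z_j)=\gp{z_j}$. So the centralizer of $\pi(z_j)$ is the infinite
cyclic group $\gp{\pi(z_j)}$, and $\pi(z_j)$ is rootless. This gives (3).

Suppose that some $\Sigma_i$ is solvable in $\overline\Gamma$. Then there is a
homomorphism $\bar f\colon D_i\to\overline\Gamma$ with $\bar f\iota_i=\pi$. Extend
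it trivially to the other free factors of $D$, lift it, and restrict the lift to
$D_i$. We obtain $f\colon D_i\to\Gamma$ with $\pi f=\bar f$. The endomorphism
$e=f\iota_i$ of $\Gamma$ satisfies $\pi e=\pi$. Hence its kernel misses $B_0$,
and $e$ is an automorphism. Now $e^{-1}f\iota_i$ is the identity map of $\Gamma$,
which means that the images of $X_i$ under $e^{-1}f$ solve $\Sigma_i$ in
$\Gamma$. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P$ be the set of equationally precompact groups in $\mathcal G_k$.
By Proposition \ref{Gd} and Theorem \ref{hyp}, it is a $G_\delta$ set containing
$\mathcal H$. The same is true of $\mathcal A$ by Lemma \ref{A}. Each set
$\mathcal T_{u,v}\cap\overline{\mathcal H}$ is open and dense in
$\overline{\mathcal H}$ by Lemmas \ref{A} and \ref{dense}. By the Baire Category
Theorem,
$$
\mathcal M=\overline{\mathcal H}\cap\mathcal P\cap\mathcal A\cap
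\bigcap_{u,v\in F_k}\mathcal T_{u,v}
$$
is a dense $G_\delta$ subset of $\overline{\mathcal H}$. It consists of
equationally precompact torsion-free Tarski Monsters.

Groups from $\mathcal H$ contain non-abelian free subgroups, so the dense sets
$\mathcal H$ and $\mathcal M$ are disjoint. Consequently $\overline{\mathcal H}$
has no isolated points, and $|\mathcal M|=2^{\aleph_0}$. A countable group has
only countably many markings, so $\mathcal M$ contains $2^{\aleph_0}$ isomorphism
types.
\end{proof}

\section{Locally finite examples}

For $r\ge1$ and $N\ge2$, let $A(r,N)$ be the quotient of the free associative
unital algebra $\F_p\langle y_1,\ldots,y_r\rangle$ by all monomials of length at
least $N$. Its elements with constant term $1$ form a finite $p$-group $U(r,N)$.

For $n\ge1$, denote the generators of $A(2rn,2N)$ by $u_{jl},v_{jl}$, where $1\le
j\le r$ and $1\le l\le n$. Put
$$
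c_{jn}=\prod_{l=1}^n[1+u_{jl},\,1+v_{jl}]-1,
\qquad
q_{jn}=\sum_{l=1}^n(u_{jl}v_{jl}-v_{jl}u_{jl}),
$$
where the brackets are group commutators. Then $c_{jn}$ equals $q_{jn}$ plus
terms of degree at least $3$. Hence $y_j\mapsto c_{jn}$ defines a homomorphism
$\alpha_n\colon A(r,N)\to A(2rn,2N)$, and it maps $U(r,N)$ to $U(2rn,2N)$.

In the next proof we show that an ultraproduct of truncated free algebras is
again truncated free. This is a non-commutative analogue of a theorem of Erman,
Sam, and Snowden \cite{ESS}, and the argument is a form of Cohn's weak algorithm
\cite{Coh}.

\begin{lem}\label{local}
Let $\Sigma$ be a finite system over $U(r,N)$ with no solution in $U(r,N)$. Then
$\alpha_n(\Sigma)$ has no solution in $U(2rn,2N)$ for all sufficiently large $n$.
In particular, $\alpha_n$ is injective on $U(r,N)$ for large $n$.
\end{lem}

\begin{proof}
Suppose that $\alpha_n(\Sigma)$ is solvable for infinitely many $n$. Let $T$ be a
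non-principal ultraproduct of the corresponding algebras $A(2rn,2N)$. It is a
graded algebra $T=\bigoplus_{d<2N}T_d$ with $T_0=\F_p$. Put
$J=\bigoplus_{d>0}T_d$. Let $c_j$, $q_j$, and $\alpha\colon A(r,N)\to T$ be
defined by the sequences $(c_{jn})$, $(q_{jn})$, and $(\alpha_n)$. The system
$\alpha(\Sigma)$ is solvable in the group $1+J$.

Elements of $J^2\cap T_2$ are represented by sequences of $2$-tensors of bounded
rank. A non-trivial linear combination of $q_{1n},\ldots,q_{rn}$ has rank at
least $2n$. Hence $q_1,\ldots,q_r$ are linearly independent modulo $J^2$. Extend
them to a set $Y$ of homogeneous elements which is a basis of $J$ modulo $J^2$.
The \emph{weight} of a monomial in $Y$ is the sum of the degrees of its letters.
Monomials of weight less than $2N$ span $T$. We claim that they are linearly
independent.

By induction on the weight, it suffices to rule out a non-empty finite relation
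$$
\sum y\,t_y=0,\qquad 0\ne t_y\in T_{d-\deg y},\quad d<2N,
$$
in which the elements $y\in Y$ are distinct. Let $y_0$ have the largest degree
$e$ among them. For almost all $n$, choose a monomial $m_n$ of length $d-e$ that
occurs in the $n$th component of $t_{y_0}$. Let $\partial_n$ be the linear map
that deletes the suffix $m_n$ from monomials ending in $m_n$ and annihilates the
other monomials. These maps define a linear map $\partial\colon T\to T$. Since
$\deg t_y\ge d-e$, we have $\partial(yt_y)=y\,\partial t_y$, and so $\sum
y\,\partial t_y=0$. Here $\partial t_y\in\F_p$ if $\deg y=e$, and $\partial
t_y\in J$ otherwise. As $\partial t_{y_0}\ne0$, this contradicts the independence
of $Y$ modulo $J^2$. The claim is proved.

Thus $T$ is the quotient of $\F_p\langle Y\rangle$ by the monomials of weight at
least $2N$. Therefore there is an endomorphism $\sigma$ of $T$ which sends each
$q_j$ to $c_j$ and fixes the rest of $Y$. It is unitriangular with respect to the
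grading, hence an automorphism. There is also a homomorphism $\rho\colon T\to
A(r,N)$ which sends each $q_j$ to $y_j$ and the rest of $Y$ to $0$, because a
monomial in $q_1,\ldots,q_r$ of weight at least $2N$ has length at least $N$. Now
$\rho\sigma^{-1}\alpha$ is the identity map, and $\rho\sigma^{-1}(1+J)\subseteq
U(r,N)$. So $\Sigma$ is solvable in $U(r,N)$, a contradiction.

The last assertion follows by considering the equations $g=1$ for the non-trivial
elements $g\in U(r,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pgr}]
We construct groups $U_1\le U_2\le\ldots$, where $U_i=U(r_i,N_i)$, together with
a growing finite list of systems that are unsolvable in the current group. We
begin with $U_1=U(1,2)$ and the empty list. At step $i$ we consider one
Diophantine relation $\varphi_i$ over $U_i$. By a diagonal enumeration, we
arrange that every Diophantine relation over every $U_j$ is considered at some
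step.

If $\varphi_i$ is loopless in $U_i$, then the terms of a $\varphi_i$-chain in
$U_i$ are distinct. So $C_{|U_i|+1}(\varphi_i)$ is unsolvable in $U_i$, and we
add this system to the list. In either case, Lemma \ref{local} gives $n$ such
that $\alpha_n$ embeds $U_i$ in $U_{i+1}=U(2r_in,2N_i)$ and all systems on the
list remain unsolvable in $U_{i+1}$.

Let $U=\bigcup U_i$. No system from the list is solvable in $U$. If a relation
$\varphi=\varphi_i$ is loopless in $U$, then it is loopless in $U_i$, and so
$\varphi$-chains in $U$ have length at most $|U_i|$. By Lemma \ref{crit}, $U$
embeds in an equationally compact group.

Let $P_i\le U_i$ be generated by $1+y_1,\ldots,1+y_{r_i}$. By the definition of
$\alpha_n$, we have $P_i\le[P_{i+1},P_{i+1}]$. Hence $P=\bigcup P_i$ is a
non-trivial perfect locally finite $p$-group. By Jordan's theorem, the derived
length of a finite $p$-subgroup of $GL_d(\mathbb C)$ is bounded in terms of $d$.
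So every image of $P$ in $GL_d(\mathbb C)$ is both solvable and perfect, that is,
trivial. The Peter--Weyl theorem completes the proof.
\end{proof}

\section{Concluding remarks}

Not every Tarski Monster is equationally precompact. Indeed, \emph{an infinite
countable equationally precompact group admits a non-discrete Hausdorff group
topology.} If it did not, then by Markov's criterion \cite{Mar} the set of its
non-trivial elements would be the union of the solution sets of finitely many
equations $w_i(x)=1$. Each relation $w_i(x^{-1}y)=1$ would be loopless, and by
Ramsey's theorem one of them would have an infinite chain, contrary to Lemma
\ref{crit}. Thus the groups from Theorem \ref{main} are topologizable, while the
non-topologizable Tarski Monsters of \cite{KOO} are not equationally precompact.

In Theorems \ref{main} and \ref{pgr}, every homomorphism from the ambient
equationally compact group to a compact group kills the subgroup we have
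constructed. We do not know whether the whole group can have this property.

\begin{q}
Does every non-trivial equationally compact group have a non-trivial homomorphism
to a compact group? Is every simple equationally compact group isomorphic to a
compact one?
\end{q}

\end{document}
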